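\documentclass[12pt]{amsart}
\usepackage{geometry,amsfonts,amssymb}

\theoremstyle{plain}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qab}{\mathbf{Q}^{\mathrm{ab}}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tk}{\tilde k}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tg}{\tilde g}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Zeta functions of class field towers]{Weil zeta functions of class field towers\\ determine a function field}
\author{Claude}
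\date{Autonomous unpublished manuscript}

\begin{abstract}
Neither the Weil zeta function nor the (lifted) Goss zeta function determines a global function field. Sutherland and Voloch conjectured that the Weil zeta functions of its iterated Hilbert class fields do. We prove a form of this conjecture in which constant field extensions are allowed in the tower. For every function field of genus at least two with a marked rational place, the zeta functions of the first four floors determine the field up to extension of the constants. One further canonical cover determines it up to isomorphism. We make no assumption on the Jacobian or the class group, and we do not assume any correspondence between characters, Galois groups or places.
\end{abstract}

\maketitle

\section{Introduction}

A theorem of Tate says exactly how much the Weil zeta function $\zeta_K$ knows about a global function field $K$:

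\begin{thm}[\cite{Tate}]
Two function fields with constant field $\F_q$ have the same Weil zeta function if and only if their Jacobians are isogenous over $\F_q$.
\end{thm}

Cornelissen, Kontogeorgis and van der Zalm \cite{CKZ} studied finer zeta functions. They showed that their Teichm\"uller lift of the Goss zeta function detects precisely the Ga{\ss}mann equivalence class of a geometric extension of $\F_q(T)$. So this function does not determine the field either. In this paper we ask which zeta functions do.

The known reconstruction theorems start from an isomorphism of groups. Tamagawa \cite{Tam} and Mochizuki \cite{Moch} recover a hyperbolic curve over a finite field from its fundamental group. Cornelissen, de Smit, Li, Marcolli and Smit \cite{CSLMS} recover a global field from its group of Dirichlet characters, each labelled by its $L$-series. The result closest to ours is that of Booher and Voloch \cite{BV}. They need only unramified characters, over all constant field extensions, but they assume compatible isomorphisms of the class groups that match the $L$-series.

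A zeta function carries no such labels: it is a multiset of algebraic numbers. Sutherland and Voloch \cite[Conj.~2.2]{SV} conjectured that a curve of genus at least two is nevertheless determined, up to Frobenius twist, by the zeta functions in its Hilbert class field tower. Examples and heuristics for covers of small degree are in \cite{SV}, \cite{Arul} and \cite{BHSV}. We consider the towers in which the constant field may be enlarged before each step.

\begin{df}
A \emph{pointed} function field is a function field $K$ with a marked place of degree one. Its \emph{Hilbert class field} $H(K)$ is the maximal unramified abelian extension in which this place splits completely. Marking a place above it makes $H(K)$ a pointed field, uniquely up to isomorphism. If $K$ has constant field $\F_q$ and $n_1\mid n_2\mid\dots\mid n_j$, put
$$K(\,)=K,\qquad K(n_1,\dots,n_j)=H\bigl(K(n_1,\dots,n_{j-1})\,\F_{q^{n_j}}\bigr).$$
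Two pointed fields $K,L$ over $\F_q$ are \emph{$t$-equivalent} if $\zeta_{K(n_1,\dots,n_j)}=\zeta_{L(n_1,\dots,n_j)}$ for all such chains with $0\le j\le t$.
\end{df}

Call a curve \emph{large} if its gonality over $\bar\F_q$ is at least $9$ and it has at least $14$ Frobenius eigenvalues that are distinct modulo roots of unity. We prove:

\begin{thm}\label{main}
Let $K$ and $L$ be pointed function fields of genus at least two over $\F_q$.
\begin{enumerate}
\item[\textup{(i)}] If $K$ and $L$ are $4$-equivalent, then the fields $K\F_{q^n}$ and $L\F_{q^n}$ are isomorphic for some $n$ \textup{(cf.\ Thm.\ \ref{four})}.
\item[\textup{(ii)}] If the corresponding curves are large, then $2$-equivalence suffices for this conclusion \textup{(cf.\ Thm.\ \ref{two})}.
\item[\textup{(iii)}] Suppose $\zeta_K=\zeta_L$. There are unramified extensions $K^\sharp/K$ and $L^\sharp/L$, given by a recipe that depends only on this zeta function, such that $4$-equivalence of $K^\sharp$ and $L^\sharp$ implies $K\cong L$ \textup{(cf.\ Thm.\ \ref{twist})}.
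\end{enumerate}
\end{thm}

These are isomorphisms of abstract fields, so they determine the curves up to Frobenius twist. Zeta functions cannot do better. The bound on the genus is also needed, since isogenous elliptic curves are $t$-equivalent for all $t$. The conjecture as stated in \cite{SV} keeps the constant field fixed and allows any twist of the Hilbert class field at each step. We do not prove it in that form.

The main difficulty is that class groups can be far from cyclic, so that a single character sees only a small part of them. We first show that almost all unramified $L$-series are irreducible over $\Qab$ (Section \ref{sirr}). They can therefore be recognised as factors of a zeta function. Next, the $L$-series of a typical character almost determines the multiset of its values on the rational points (Section \ref{ssparse}). We apply this on the \emph{second} floor of the tower. There we turn the resulting matching of characters into a homomorphism, at the cost of passing to a subgroup of large index. This loss is harmless for the action of the Galois group of the \emph{first} floor, from which we recover the torsion points of the original curve exactly (Section \ref{smain}). Zilber's theorem \cite{Zilber} then applies, as in \cite{BV}.

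The other main tools are the equidistribution theorem of Forey, Fres\'an and Kowalski \cite{FFK} and the gcd estimate of Corvaja and Zannier \cite{CZ}. Results of the latter kind were used for a related problem in \cite{BKT}.

\begin{notation}
The characteristic is $p$. Curves are smooth, projective and geometrically connected. A curve $X$ over a finite field comes with a rational base point, which we use to regard $X$ as a subset of its Jacobian $J=J_X$. Further:
\begin{enumerate}
\item $\hat G$ is the character group of a finite abelian group $G$;
\item $D(B)$ is the number of Frobenius eigenvalues of an abelian variety $B$, counted modulo roots of unity, and $D(X)=D(J_X)$;
\item gonalities and automorphism groups are taken over $\bar\F_p$.
\end{enumerate}
\end{notation}

\section{Class groups over large constant fields}

Fix a curve $X$ of genus $g\ge2$ over a finite field $k_0$. Let $k=k_m$ be the extension of degree $m$, and put $Q=|k|$. Asymptotic notation refers to $m\to\infty$ and is uniform in all characters that occur. We often use that an integer bounded by a power of $Q$ has $Q^{o(1)}$ divisors.

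Let $F$ be the Frobenius of $J$ over $k$. The Hilbert class field of $k(X)$ belongs to the curve
\begin{equation}\label{H}
H(X_k)=\{z\in J: F(z)-z\in X\},
\end{equation}
with base point $0$. Its Galois group $J(k)$ acts by translation. A nontrivial character $\chi$ of $J(k)$ has an $L$-series $L(\chi,u)=\prod_{i=1}^{2g-2}(1-\alpha_iu)$ with $|\alpha_i|=\sqrt Q$, and
$$S(\chi):=\sum_{x\in X(k)}\chi(x)=-\sum_i\alpha_i .$$
We call the $\alpha_i$ the \emph{eigenvalues of $\chi$}. The eigenvalues of the trivial character are by definition the $2g$ eigenvalues of $X_k$. The eigenvalues of all characters together are those of $H(X_k)$.

The bound $|S(\chi)|\le 2g\sqrt Q$ and orthogonality give, for a subgroup $M\subset J(k)$ of index $i$,
\begin{align}
\#\{x\in X(k):x\in M\}&\le |X(k)|/i+2g\sqrt Q,\label{W1}\\
\#\{(x,y)\in X(k)^2:x-y\in M\}&\le |X(k)|^2/i+4g^2Q.\label{W2}
\end{align}

\begin{lem}\label{gcd}
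Let $B$ be an abelian variety over $k_0$ whose eigenvalues lie in the number field $E$.
\begin{enumerate}
\item[\textup{(i)}] If $\alpha,\beta$ are eigenvalues and $m$ runs through integers with $\alpha^m\ne\beta^m$, then the ideal $(\alpha^m-1,\beta^m-1)$ of $\mathcal O_E$ has norm $Q^{o(1)}$.
\item[\textup{(ii)}] The exponent of $B(k)$ is at least $Q^{D(B)/2-o(1)}$.
\item[\textup{(iii)}] If $m$ is prime to a fixed integer $R$, then the part of $|B(k)|$ supported on the primes dividing $R$ is bounded.
\end{enumerate}
\end{lem}

\begin{proof}
If $\alpha/\beta$ is a root of unity, the ideal in (i) divides $1-(\alpha/\beta)^m$. Otherwise $\alpha$ and $\beta$ are multiplicatively independent, since $|\alpha|=|\beta|>1$. For multiplicatively independent numbers, (i) is \cite[Cor.~1]{CZ}.

If $e$ kills $B(k)$, then $e$ is divisible by the separable isogeny $F-1$, hence by every $\alpha^m-1$. Take $D(B)$ eigenvalues that are distinct modulo roots of unity. By (i), the least common multiple of the corresponding $\alpha^m-1$ has norm $Q^{[E:\Q]D(B)/2-o(1)}$. This proves (ii).

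For (iii), let $v$ be a place of $E$ above a prime not dividing $m$. If $v(\alpha^m-1)>0$, then $v(\alpha^m-1)=v(\alpha^{m_0}-1)$, where $m_0$ is the order of $\alpha$ modulo $v$.
\end{proof}

\begin{lem}\label{gon}
For large $m$, the curve $H(X_k)$ has gonality at least $9$.
\end{lem}

\begin{proof}
Suppose not. The functions of degree at most $8$ over $\bar k$ generate a Galois stable subfield of index at most $8$. At most four of them suffice to generate it, so Castelnuovo's inequality bounds its genus by an absolute constant. Thus $H(X_k)$ maps with degree at most $8$ to a curve over $k$ with $O(Q)$ points. But $H(X_k)$ has at least $|J(k)|\sim Q^g$ rational points.
\end{proof}

Recall also that gonality does not decrease when one passes to a cover.

\section{Irreducibility of unramified $L$-series}\label{sirr}

We use the following theorem \cite[Ch.~4]{FFK}. Let $\mathcal M$ be an arithmetically semisimple perverse sheaf, pure of weight zero, on an abelian variety $J/k_0$. Let $\cK$ be a maximal compact subgroup of its arithmetic tannakian group. For all but a proportion $o(1)$ of the characters $\chi$ of $J(k_m)$, Frobenius on $H^0(J_{\bar k},\mathcal M\otimes\mathcal L_\chi)$ defines a conjugacy class in $\cK$. On Ces\`aro average over $m$, these classes are equidistributed for Haar measure.

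We compute $\cK$ by moments, following the method of Larsen and Katz as it is used in \cite{FFK}. Put $d=2g-2$, and let $\Theta(\chi)$ be the conjugacy class in $\mathrm U(d)$ with eigenvalues $\alpha_i/\sqrt Q$.

\begin{prop}\label{equi}
Let $X$ have gonality at least $9$, and let $a$ be a prime. If $a=p$, assume $D(X)\ge2$. Then the triples $(\Theta(\chi),\Theta(\chi^a),\Theta(\chi^{a^2}))$ are distributed, on average over $m$, according to the Haar measure of a closed subgroup $\cK\subset\mathrm U(d)^3$ that contains $\SU(d)^3$.
\end{prop}

\begin{proof}
Take for $\mathcal M$ the sum of the direct images of $\bar\Q_\ell(1/2)[1]$ under the finite maps $X\to J$, $x\mapsto a^ix$, for $i=0,1,2$. This gives $\cK\subset\mathrm U(d)^3$. Write its elements as $(h_0,h_1,h_2)$. By orthogonality, moments of traces are limits of normalised numbers of solutions to equations in $J(k)$. In the moments below, the boundedly many $\chi$ with $\chi^{a^2}=1$ contribute $O(Q^{4-g})$, which is $o(1)$ as $g\ge8$.

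For $\int|\Tr h_i|^8$ we count solutions in $X(k)$ of $\sum_{j=1}^4(x_j-y_j)=z$ with $a^iz=0$. By the bound on the gonality, $z$ determines the divisor $\sum(x_j-y_j)$. So there are $(24+o(1))Q^4$ solutions with $z=0$ and $O(Q^3)$ others, and the moment is $24$. A closed subgroup of $\mathrm U(d)$ with $d\ge5$ and eighth moment $24$ contains $\SU(d)$, by Guralnick and Tiep \cite[Thm.~1.4]{GT}. Hence each projection of $\cK$ contains $\SU(d)$.

For $\int|\Tr h_i|^2|\Tr h_j|^2$ with $i<j$ we count solutions of
$$x_1-y_1=b(x_2-y_2)+z,\qquad b=a^{j-i},\quad a^iz=0.$$
There are $(1+o(1))Q^2$ solutions with $x_1=y_1$, $x_2=y_2$. There are $O(Q)$ others, unless the surface $\Delta=X-X$ satisfies $b\Delta+z=\Delta$.

Suppose it does. As $X$ is not hyperelliptic, $X\times X\to\Delta$ is birational. So there is a dominant rational self-map $(f,f')$ of $X\times X$ with $f-f'=b(x-y)+z$. As a map to $J$, we have $f=f_1(x)+f_2(y)$. One summand is constant, because $X$ is not stable under infinitely many translations. The same holds for $f'$, and by dominance $f$ and $f'$ depend on different variables. Hence $\pm b$ is induced by a nonconstant self-map of $X$. Such a map is purely inseparable, so some iterate of it is a power of Frobenius. This forces $a=p$ and $D(X)=1$, which we excluded. So the mixed moments equal $1$.

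The Lie algebra of the derived group of $\cK^\circ$ surjects onto each factor $\mathfrak{su}(d)$. If its image in a pair of factors were proper, that image would be the graph of an isomorphism. The two adjoint representations of $\cK$ would then be isomorphic, and the mixed moment would be $2$. So it surjects onto all pairs of factors, and therefore onto $\mathfrak{su}(d)^3$ by the lemma of Goursat and Ribet.
\end{proof}

A \emph{monomial} of a character $\chi\ne1$ is a product $\gamma=\prod\alpha_i^{e_i}$ of its eigenvalues, with $e_i\in\{0,\pm1\}$ not all equal.

\begin{lem}\label{special}
Keep the assumptions of Proposition \ref{equi}. Let $\sigma\in\Gal(\bar\Q/\Q)$ be a Frobenius element at a place above $a$. Consider the characters of order prime to $a$ that have a monomial $\gamma$ for which $\sigma\gamma/\gamma$ is a root of unity. Their proportion among all characters tends to zero along a set of $m$ of density one.
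\end{lem}

\begin{proof}
Put $\omega=\sigma\gamma/\gamma$. Then
$$\sigma(\omega)/\omega^a=\gamma^a\,(\sigma\gamma)^{-a-1}\,\sigma^2\gamma$$
is a root of unity of $a$-power order. Its degree over $\Q(\chi)$ is at most $(d!)^3$, and $\Q(\chi)$ is unramified at $a$. So its order divides a fixed integer $w$.

Now $\sigma^i\gamma$ is a monomial of $\chi^{a^i}$, and the powers of $\sqrt Q$ in the display cancel. Raising it to the power $w$, we find that the triple of Proposition \ref{equi} lies in a fixed closed subset of $\mathrm U(d)^3$. For given $h_1,h_2$, membership of this subset forces some monomial in the eigenvalues of $h_0$ to lie in a finite set. This condition has measure zero on every coset of $\SU(d)$. So the subset has measure zero in $\cK$, and the proportions have Ces\`aro mean zero.
\end{proof}

Call $\chi\neq1$ \emph{generic} if no monomial of $\chi$ has a nonzero power in $\Qab$. Its eigenvalues are then distinct modulo roots of unity. Moreover $\prod(1-\alpha_i^ju)$ is irreducible over $\Qab$ for every $j\ge1$, as one sees from the leading coefficient of a proper factor.

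\begin{cor}\label{generic}
Let $X$ be large and let $R$ be a multiple of $p$. As $m$ runs through the integers prime to $R$ outside a set of density zero, the proportion of generic characters among those of order prime to $p$ tends to one.
\end{cor}

\begin{proof}
Take $a=p$. We use a classical observation from the theory of difference sets. If $\gamma^j\in\Qab$, then $\sigma$ preserves the fractional ideal of $\gamma^j$, because this ideal is supported above $p$. So $\sigma\gamma/\gamma$ is a unit whose conjugates all have absolute value one, that is, a root of unity. Now apply Lemmas \ref{special} and \ref{gcd}(iii).
\end{proof}

\begin{cor}\label{large}
If $X$ has gonality at least $9$, then $H(X_{k_m})$ is large for all sufficiently divisible $m$.
\end{cor}

\begin{proof}
If $m\mid m'$, then $H(X_{k_{m'}})$ covers $H(X_{k_m})$ over $k_{m'}$. So it is enough to show that $D(H(X_{k_m}))$ is unbounded. If it were bounded, one number field $E$ would contain a power of every eigenvalue of every character, for all $m$. Choose $a\ne p$ totally split in $E$. Then $\sigma$ fixes $E$, so $\sigma\alpha/\alpha$ is a root of unity for every eigenvalue $\alpha$. For $m$ prime to $a$, the characters of order prime to $a$ have proportion bounded away from zero. This contradicts Lemma \ref{special}.
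\end{proof}

\section{Recovering the values of a character from their sum}\label{ssparse}

Put $\delta=1/(20g)$. Suppose an equivalence relation is given on $X(k)$, and let $\chi$ be a character that is constant on its classes. Call a pair $(x,y)$ of inequivalent points \emph{close} if $\chi(x-y)$ has order at most $Q^\delta$. Call $\chi$ \emph{sparse} if it has order at least $Q^3$ and there are at most $Q^{1-\delta}$ close pairs. Galois conjugates of sparse characters are sparse.

\begin{lem}\label{random}
Let $\rho:J(k)\to M$ be a surjective homomorphism that is constant on the equivalence classes. Suppose that $M$ has exponent $e\ge Q^{13/4}$, and that each element of $M$ equals $\rho(x-y)$ for at most $Q^{o(1)}$ inequivalent pairs. Then all but a proportion $o(1)$ of the characters of $M$ are sparse.
\end{lem}

\begin{proof}
For $n\mid e$, the subgroup $M[n]$ has index at least $e/n$. So the proportion of characters of order less than $Q^3$ is at most $Q^{3+o(1)}/e=o(1)$.

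We bound the average number of close pairs according to the order $n$ of $\rho(x-y)$. At most $Q^{3\delta(2g+1)}\le Q^{3/8}$ elements of $M$ have order $n\le Q^{3\delta}$, and they account for $O(Q^{1/2})$ pairs. For each larger $n\mid e$ there are $O(Q^2n/e+Q)$ pairs, by \eqref{W2}. Each of these is close with probability at most $Q^{\delta+o(1)}/n$. So the average is at most $Q^{1-2\delta+o(1)}$, and Markov's inequality finishes the proof.
\end{proof}

\begin{prop}\label{values}
Let $\chi$ be sparse. If a multiset of $|X(k)|$ roots of unity has sum $S(\chi)$, then it differs from the multiset $\{\chi(x):x\in X(k)\}$ in $o(Q)$ elements.
\end{prop}

\begin{proof}
Let $e$ be the order of $\chi$. Discard the points that belong to a close pair. Also discard the points that lie in a fibre of $\chi^n|_{X(k)}$ with more than $Q^{\delta/4}$ elements, for some $n\mid e$ with $n\le Q^2$. Each such $\chi^n$ has order at least $Q$, so by \eqref{W2} it identifies $O(Q)$ pairs. Hence we discard $o(Q)$ points in all. Let $V$ be the set of values of $\chi$ at the remaining points.

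Let $t:\Qab\to\Q$ be the trace, normalised by $t(1)=1$. It sends a root of unity of order $n$ to $\mu(n)/\varphi(n)$. Fix any root of unity $\zeta$, and sort the $v\in V$ by the order $n$ of $\zeta/v$. For fixed $\zeta$, this order is determined by $\gcd(n,e)$, so it takes $Q^{o(1)}$ values. The $v$ with a given $n$ lie in one coset of the $\gcd(n,e)$-th roots of unity. So there are at most $Q^{\delta/4}$ of them if $n\le Q^2$, and $O(Q)$ in any case. Since $\varphi(n)\gg n^{9/10}$, the $v$ with $n>Q^{\delta/2}$ contribute $o(1)$ to $\sum_v|t(\zeta/v)|$, uniformly in $\zeta$. At most one $v$ has $n\le Q^{\delta/2}$, as two would come from a close pair.

For $s:V\to\{\pm1\}$ define a $\Q$-linear form by $t_s(z)=\sum_{v\in V}s(v)\,t(z/v)$. We have shown that $|t_s(\zeta)|\le1+o(1)$ for all $\zeta$, and that
$$t_s(\zeta)=s(\zeta)+o(1)\quad(\zeta\in V),\qquad t_1(\zeta)\le\tfrac12+o(1)\quad(\zeta\notin V).$$
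Each $t_s$ has the same sum over the two multisets. Taking $s=1$ shows that all but $o(Q)$ elements of the given multiset lie in $V$. Now let $s(v)$ be the sign of the difference of the two multiplicities of $v$. This shows that the absolute values of these differences add up to $o(Q)$.
\end{proof}

\section{Recovering a curve from an abelian cover}

In this section the ground field is $\bar\F_p$, the curve $X$ has genus $g\ge2$, and $\ell\ne p$ is an odd prime.

\begin{lem}\label{hurwitz}
Let $f:X\to C$ be a nonconstant map of curves. Suppose $C$ has a connected Galois cover with group $(\Z/\ell)^{2g}$, possibly ramified, whose compositum with $X$ is unramified over $X$. Then $f$ is purely inseparable.
\end{lem}

\begin{proof}
We may assume that $f$ is separable, of degree $n$. Let $g_0$ be the genus of $C$ and $s$ the number of branch points of the cover. Suppose $s>0$. Then $2g\le 2g_0+s-1$. All ramification indices of $f$ above these points are divisible by $\ell$, so $n\ge3$ and
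$$2g-2\ge n\bigl(2g_0-2+\tfrac23s\bigr)\ge3\bigl(\tfrac23(2g+1)-2\bigr)=4g-4,$$
which is false. So $s=0$. Then $g_0\ge g$, and hence $n=1$.
\end{proof}

\begin{prop}\label{descent}
Let $Z\to X$ and $Z\to Y$ be unramified abelian covers of curves of genus $g$, with groups $A$ and $A'$ of $\ell$-rank $2g$. Suppose $\ell\nmid(g-1)|\Aut X|\,|\Aut Y|$. Then $A$ and $A'$ are conjugate in $\Aut Z$. In particular $X\cong Y$.
\end{prop}

\begin{proof}
Let $A_\ell$ be the $\ell$-part of $A$, and let $C\supset A$ be its centraliser in $\Aut Z$. The Euler characteristic of $Z/A_\ell$ is prime to $\ell$. By the Hurwitz formula, a Sylow $\ell$-subgroup of $C/A_\ell$ therefore fixes a point of $Z/A_\ell$, so it is cyclic. As $A_\ell$ is central, a Sylow $\ell$-subgroup $P$ of $C$ is abelian. The transfer $C\to P$ raises elements of $A_\ell$ to the power $[C:P]$, so it is injective on $A_\ell$. Thus $C$ has a quotient $(\Z/\ell)^{2g}$. Lemma \ref{hurwitz} for $X\to Z/C$ gives $C=A$.

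It follows that the normaliser of $A_\ell$ normalises $A$, and that its quotient by $A$ embeds in $\Aut X$. So $A_\ell$ has index prime to $\ell$ in its normaliser, and is a Sylow subgroup of $\Aut Z$. The same holds for $A'_\ell$. Hence $A_\ell$ and $A'_\ell$ are conjugate, and so are their centralisers $A$ and $A'$.
\end{proof}

\section{Equivalence in the second Hilbert class field}\label{smain}

The next proposition is the main step. Here $J[N]$ is the group of $N$-torsion points over $\bar\F_p$.

\begin{prop}\label{key}
Let $X$ and $Y$ be large and $2$-equivalent. For every $N\ge1$ there is a group isomorphism $J_X[N]\to J_Y[N]$ that maps $X\cap J_X[N]$ onto $Y\cap J_Y[N]$.
\end{prop}

\begin{proof}
We may assume $p\mid N$. Fix an odd prime $\ell\nmid N$. The two curves have the same eigenvalues, hence the same $g$ and the same $D\ge14$. Enlarge the ground field $k_0$ so that all $N\ell$-torsion points of both Jacobians are rational, and so that there are exactly $D$ distinct eigenvalues.

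\medskip\noindent\emph{Step 1: choice of the first floor.}
Let $m$ be prime to $N\ell$. Put $k=k_{2m}$, $Q=|k|$, and
$$A=J_X(k),\quad A'=J_Y(k),\quad Z=H(X_k),\quad Z'=H(Y_k).$$
Let $A_0\subset A$ and $A_0'\subset A'$ be the subgroups of elements killed by a power of $N$. Their common order is bounded as $m$ varies.

Apply Lemma \ref{random} to the trace $J_X(k)\to J_X(k_m)$, with conjugacy over $k_m$ as the equivalence relation. The exponent of $J_X(k_m)$ is at least $Q^{D/4-o(1)}$. By the bound on the gonality, each element comes from at most four inequivalent pairs. So almost all characters of $J_X(k_m)$ give sparse characters of $A$.

By Lemma \ref{gcd}(iii), the characters with a prescribed restriction to the $N\ell$-primary part have proportion bounded away from zero. So for arbitrarily large $m$, Corollary \ref{generic} provides $2g$ generic characters of $J_X(k_m)$ such that the resulting characters of $A$ are sparse, have order prime to $N$, and generate a group of $\ell$-rank $2g$. We can do the same for $Y$ with the same $m$. Call these characters of $A$ and $A'$, and their Galois conjugates, \emph{chosen}. Their $L$-series over $k$ are irreducible over $\Qab$. Let $\Sigma$ be the set of all their eigenvalues. It is Galois stable.

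Let $e$ be the prime-to-$N$ part of the value at $1$ of the minimal polynomial of Frobenius over $k_m$. Then $e=O(Q^{D/4})$, and $e$ kills the chosen characters. We claim that for large $m$:
\begin{equation}\label{partner}
\text{if a character $\psi$ of $A$ or $A'$ has an eigenvalue in $\Sigma$, then $\psi^e=1$.}
\end{equation}
Indeed, if $\psi\ne1$, then by irreducibility $L(\psi,u)$ is the $L$-series of a chosen character. By Proposition \ref{values}, $\psi^e$ takes the value $1$ at all but $o(Q)$ rational points. So $\psi^e=1$ by \eqref{W1}.

Let $c$ be the number of eigenvalues of $Z$ that lie in $\Sigma$, counted with multiplicity. It is the same for $Z'$, and $c\ge 2g-2\ge14$. By \eqref{partner} and Lemma \ref{gcd}(ii),
$$c\le2g\,|A[e]|\le |A|\,Q^{-D/4+o(1)}.$$
We now fix $m$ so large that
\begin{equation}\label{small}
c':=2c\,|A_0|\quad\text{satisfies}\quad 4c'\sqrt Q<|A|.
\end{equation}
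The curves $Z$ and $Z'$ are large, of genus $\tg=1+(g-1)|A|$. In particular $c'<(\tg-1)/2$.

\medskip\noindent\emph{Step 2: the quotient detected by $\Sigma$.}
Let $B^-\subset J_Z$ be the largest abelian subvariety over $k$ with no eigenvalue in $\Sigma$. Put $B=J_Z/B^-$, and let $f:Z\to B$ be the induced map. Then $\dim B=c/2$ and $D(B)\ge14$. Let $A_1\subset A$ be the subgroup that acts trivially on $B$. It is the common kernel of the characters with an eigenvalue in $\Sigma$. So $A_0\subset A_1$ by \eqref{partner}, and $A/A_1$ has $\ell$-rank $2g$. Define $A_1'\subset A'$ in the same way. By symmetry we may assume $|A_1|\le|A_1'|$.

We claim that each point of $B$ equals $f(x)-f(y)$ for a bounded number of pairs of geometric points with $y\notin A_1x$. Let $\Gamma$ be the group of translations preserving $f(Z)$. It is finite, since $f(Z)$ generates $B$ and $\dim B>1$. Let $C$ be the normalisation of the image of $Z$ in $B/\Gamma$. The group $A$ acts on $C$ with kernel $A_1$. The cover $C\to C/A$ pulls back under $X\to C/A$ to the unramified cover $Z/A_1\to X$. By Lemma \ref{hurwitz}, $X\to C/A$ is purely inseparable, and hence so is $Z/A_1\to C$. This proves the claim for the points of $\Gamma$. For $z\notin\Gamma$, the sets $f(Z)\cap(f(Z)+z)$ are finite. They form an algebraic family, so their sizes are bounded, and the claim follows.

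\medskip\noindent\emph{Step 3: matching characters on the second floor.}
Let $E$ be a number field containing the eigenvalues of $Z$ and the $|A|$-th roots of unity. Let $R$ be divisible by $p$, by $|J_Z(k)|$, by the number of roots of unity in $E$, and by all primes up to $(2\cdot|A|!)^{2\tg}$. Let $\tk/k$ have degree $r$ and put $\tQ=|\tk|$. From now on, $r\to\infty$ through integers prime to $R$, as in Corollary \ref{generic} for $Z$. Everything chosen so far stays fixed.

Put $b=|B(\tk)|$ and $b^-=|B^-(\tk)|$. By Lemma \ref{gcd}(i), $\gcd(b,b^-)=\tQ^{o(1)}$. Say that a prime has \emph{type $2$} if it does not divide $R$ and divides $b^-$ to a higher power than $b$. All other primes have \emph{type $1$}. Decompose accordingly
$$J_Z(\tk)=G_1\times G_2,\qquad J_{Z'}(\tk)=G_1'\times G_2'.$$
Then $|G_1|=|G_1'|=\tQ^{c/2+o(1)}$ and $|G_2|=|G_2'|=\tQ^{\tg-c/2+o(1)}$.

Let $w$ be the product of the type $1$ part of $b^-$ and the $R$-primary part of $b$. Then $w=\tQ^{o(1)}$. For $\xi\in\hat G_1$, the character $\xi^w$ is trivial on $B^-(\tk)$ and on $J_Z(k)$. An element $a\in A$ acts on $Z\subset J_Z$ by its linear action followed by a translation from $J_Z(k)$. Hence $\xi^w$ is constant on the $A_1$-orbits in $Z(\tk)$. The same holds on $Z'$, with $A_1'$. For the same reason, characters of $G_2$ and $G_2'$ do not distinguish the action on the curve from the linear action.

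The characters $\xi^w$ form the dual of a quotient of $B(\tk)$ by a subgroup of order $\tQ^{o(1)}$. By Step 2 and Lemmas \ref{gcd}(ii) and \ref{random}, almost all of them are sparse for the relation defined by $A_1$. Also, almost all characters of $J_Z(\tk)$ of order prime to $p$ are generic, and sparse for the relation of equality. Since the $p$-part of $G_1$ is bounded, we can fix $\xi\in\hat G_1$ such that $\xi^w$ is sparse in the first sense, and $\xi\eta$ is generic and sparse in the second sense for at least half of the $\eta\in\hat G_2$.

For such $\eta$, the polynomial $L(\xi\eta,u)$ is irreducible over $\Qab$, of degree $2\tg-2$. By $2$-equivalence it divides the numerator of the zeta function of $H(Z'_{\tk})$. It cannot divide that of $Z'_{\tk}$, which is a product of factors of degree at most $2g$ over $\Qab$. So
$$L(\xi\eta,u)=L(\xi'\eta',u)\quad\text{for some }\xi'\in\hat G_1',\ \eta'\in\hat G_2'.$$
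Fix a character $\xi'$ that occurs most often. We obtain a set $\cP\subset\hat G_2\times\hat G_2'$ of at least $|G_2|/(2|G_1|)$ pairs $(\eta,\eta')$ satisfying this equation.

Apply Proposition \ref{values}, and split each root of unity into its parts of type $1$ and $2$. Uniformly for $(\eta,\eta')\in\cP$, we find that the multisets
\begin{equation}\label{multi}
\{(\xi^w(x),\eta(x)):x\in Z(\tk)\}\quad\text{and}\quad\{(\xi'^w(x),\eta'(x)):x\in Z'(\tk)\}
\end{equation}
differ in $o(\tQ)$ elements.

All but $o(\tQ)$ points of $Z(\tk)$ lie in a fibre of $\xi^w$ that is a single $A_1$-orbit. The fibres of $\xi'^w$ are unions of free $A_1'$-orbits, and $|A_1'|\ge|A_1|$. Comparing first coordinates in \eqref{multi} gives $|A_1|=|A_1'|$, together with a set $I$ of values with the following properties. For $v\in I$, the fibre $O_v$ of $\xi^w$ is one $A_1$-orbit and the fibre $O_v'$ of $\xi'^w$ is one $A_1'$-orbit. These orbits cover all but $o(\tQ)$ points of each curve.

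\medskip\noindent\emph{Step 4: making the matching linear.}
For $v\in I$ and a bijection $\phi:O_v\to O_v'$, consider the subgroup
$$U_{v,\phi}=\{(\eta,\eta')\in\hat G_2\times\hat G_2':\ \eta(x)=\eta'(\phi x)\text{ for all }x\in O_v\}.$$
By \eqref{multi}, each element of $\cP$ lies in $\bigcup_\phi U_{v,\phi}$ for all but $o(\tQ)$ values $v$.

Choose a subgroup $U\subset\hat G_2\times\hat G_2'$ that maximises $|\cP\cap U|\cdot|U|^{-1/(2\tg)}$. Comparison with the whole group gives $|\cP\cap U|\ge|\cP|/\tQ$. For all but $o(\tQ)$ values $v$, at least half of $\cP\cap U$ lies in $\bigcup_\phi U_{v,\phi}$. For such $v$, some $U_{v,\phi_v}$ contains a proportion at least $1/(2\cdot|A|!)$ of $\cP\cap U$. By maximality, $U\cap U_{v,\phi_v}$ has index at most $(2\cdot|A|!)^{2\tg}$ in $U$. By the choice of $R$ this index is $1$.

Together the $\phi_v$ form an injection $\phi:\Omega\to Z'(\tk)$. Here $\Omega$ is $A_1$-stable and contains all but $o(\tQ)$ points of $Z(\tk)$. The map $\phi$ sends $A_1$-orbits to $A_1'$-orbits, and
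\begin{equation}\label{lin}
\eta(x)=\eta'(\phi x)\qquad\text{for all }x\in\Omega,\ (\eta,\eta')\in U.
\end{equation}
A nontrivial character of $G_2$ or $G_2'$ has order greater than $2|A|$. So by \eqref{W1}:
\begin{equation}\label{test}
\text{a character of $G_2$ or $G_2'$ that equals $1$ at $|\Omega|/|A|$ or more points is trivial.}
\end{equation}
It follows that $U$ is the graph of an isomorphism $\theta$ from a subgroup $V\subset\hat G_2$ to a subgroup of $\hat G_2'$. The index of $V$ is at most $2|G_1|\tQ\le\tQ^c$.

\medskip\noindent\emph{Step 5: recovering the Galois action.}
Let $V_0$ be the group of $\eta$ with $\eta\circ a\in V$ for all $a\in A_0$. It is $A_0$-stable, of index at most $\tQ^{c|A_0|}$ in $\hat G_2$. Hence
\begin{equation}\label{V0}
|V_0|\ge\tQ^{\tg-c'}.
\end{equation}
For $a\in A_0$, choose $\tau(a)\in A_1'$ such that $\phi(ax)=\tau(a)\phi(x)$ for at least $|\Omega|/|A|$ points $x\in\Omega$. For these $x$ and for $\eta\in V_0$, \eqref{lin} gives
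$$\theta(\eta\circ a)(\phi x)=\eta(ax)=\theta(\eta)(\tau(a)\phi x).$$
By \eqref{test}, we conclude that $\theta(\eta\circ a)=\theta(\eta)\circ\tau(a)$ for all $\eta\in V_0$.

A nontrivial element of $A$ or $A'$ acts freely, so the quotient curve has genus at most $(\tg+1)/2$. As $|G_2|$ is prime to $|A|$, such an element fixes at most $\tQ^{(\tg+1)/2+o(1)}$ characters of $G_2$, respectively $G_2'$. By \eqref{V0}, it cannot fix all of $V_0$, respectively $\theta(V_0)$. But $\tau(a_1a_2)^{-1}\tau(a_1)\tau(a_2)$ fixes $\theta(V_0)$, and $a$ fixes $V_0$ if $\tau(a)=1$. So $\tau$ is an injective homomorphism. Comparing orders, it is an isomorphism $A_0\to A_0'$.

\medskip\noindent\emph{Step 6: counting points.}
For a character $\lambda$ of $A_0$, let $\nu(\alpha,\lambda)$ be the multiplicity of $\alpha$ as an eigenvalue of the $k$-Frobenius on the $\lambda$-part of a Tate module of $J_Z$. It does not depend on the prime used. Define $\nu'(\alpha,\lambda)$ in the same way for $Z'$, with $A_0$ acting through $\tau$. Both families of multiplicities add up to $2\tg$.

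The dual $M$ of $V_0$ is a quotient of both $G_2$ and $G_2'$ as an $A_0$-module. Its order is prime to $p|A_0|$. So the order ideal of the $\lambda$-part of $M\otimes\mathcal O_E$ divides both
$$\prod_\alpha(\alpha^r-1)^{\nu(\alpha,\lambda)}\quad\text{and}\quad\prod_\alpha(\alpha^r-1)^{\nu'(\alpha,\lambda)}.$$
Distinct eigenvalues have distinct $r$-th powers, by the choice of $R$. Taking norms and using Lemma \ref{gcd}(i), we obtain
$$|M|\le\tQ^{\frac12\sum_{\alpha,\lambda}\min(\nu,\nu')+o(1)}.$$
For large $r$, comparison with \eqref{V0} gives $\sum\min(\nu,\nu')\ge2\tg-2c'$. Hence $\sum|\nu-\nu'|\le4c'$.

Let $a\in A_0$. By \eqref{H}, the number of $z\in Z$ with $F(z)=z+a$ is $|A|$ if $a\in X$, and $0$ otherwise. By the Lefschetz formula, this number equals
$$Q+1-\sum_{\alpha,\lambda}\nu(\alpha,\lambda)\,\alpha\,\lambda(a)^{-1}.$$
The corresponding number for $Z'$ and $\tau(a)$ differs from it by at most $4c'\sqrt Q$, which is less than $|A|$ by \eqref{small}. Therefore $a\in X$ if and only if $\tau(a)\in Y$. The restriction of $\tau$ to the $N$-torsion is the required isomorphism.
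\end{proof}

\section{Equivalence and isomorphism}

We call two curves over $\bar\F_p$ \emph{conjugate} if they become isomorphic after applying an automorphism of $\bar\F_p$ to one of them. For curves with function fields $K$ and $L$ over $\F_q$, this implies $K\F_{q^n}\cong L\F_{q^n}$ for some $n$.

Zilber's theorem (\cite{Zilber}, in the form stated in \cite[\S2]{BV}) says the following. If $X$ and $Y$ have genus at least two and some group isomorphism $J_X(\bar\F_p)\to J_Y(\bar\F_p)$ maps $X(\bar\F_p)$ onto $Y(\bar\F_p)$, then $X$ and $Y$ are conjugate.

\begin{thm}\label{two}
Large curves that are $2$-equivalent are conjugate over $\bar\F_p$.
\end{thm}

\begin{proof}
As $N$ varies, the isomorphisms of Proposition \ref{key} form an inverse system of nonempty finite sets. Every point of $J_X(\bar\F_p)$ and $J_Y(\bar\F_p)$ is torsion. So an element of the inverse limit satisfies the hypothesis of Zilber's theorem.
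\end{proof}

\begin{thm}\label{four}
Curves of genus at least two that are $4$-equivalent are conjugate over $\bar\F_p$.
\end{thm}

\begin{proof}
Let $X,Y$ be the curves. Choose an odd prime $\ell_1\ne p$ that satisfies the divisibility condition of Proposition \ref{descent} for $X$ and $Y$. By Lemma \ref{gon}, there is $n_1$ such that the $\ell_1$-torsion of both Jacobians is rational over $\F_{q^{n_1}}$, and the Hilbert class curves $X_1,Y_1$ over this field have gonality at least $9$.

Choose $\ell_2$ in the same way for $X_1$ and $Y_1$. By Corollary \ref{large}, there is a multiple $n_2$ of $n_1$ such that the $\ell_2$-torsion of $J_{X_1}$ and $J_{Y_1}$ is rational over $\F_{q^{n_2}}$, and the Hilbert class curves $X_2,Y_2$ of $X_1,Y_1$ over this field are large.

The curves $X_2$ and $Y_2$ are $2$-equivalent, hence conjugate by Theorem \ref{two}. Two applications of Proposition \ref{descent} show first that $X_1$ and $Y_1$ are conjugate, and then that $X$ and $Y$ are.
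\end{proof}

It remains to distinguish a curve from its twists. Suppose $X$ and $Y$ over $\F_q$ have the same zeta function. Choose a prime $\ell$ that splits completely in the field of their eigenvalues, and number the distinct eigenvalues as $c_1,\dots,c_s\in\Z_\ell$. Take $\ell$ so large that the $c_i$ are distinct modulo $\ell$, and that $\ell\nmid 2p(g-1)|\Aut C|$ for each of the finitely many curves $C/\F_q$ of genus $g$.

The Tate module $T=H_1(X_{\bar\F_q},\Z_\ell)$ is the direct sum of the eigenspaces $T_i$ of the $c_i$. Let $X^\sharp\to X$ be the unramified cover belonging to the sublattice $\Lambda=\bigoplus\ell^iT_i$. It has a unique model over $\F_q$ with a marked rational point above the base point. Define $Y^\sharp$ in the same way, and let $K^\sharp$, $L^\sharp$ be the function fields.

\begin{thm}\label{twist}
If $K^\sharp$ and $L^\sharp$ are $4$-equivalent, then $K=\F_q(X)$ and $L=\F_q(Y)$ are isomorphic.
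\end{thm}

\begin{proof}
Theorem \ref{four} and Proposition \ref{descent} give an isomorphism of schemes $\phi:X_{\bar\F_q}\to Y_{\bar\F_q}$ that carries $\Lambda$ to the corresponding lattice of $Y$. Let $F_X$ and $F_Y$ be the Frobenius morphisms. Then $\phi^{-1}F_Y\phi$ is a purely inseparable $\bar\F_q$-morphism of degree $q$. So it equals $\epsilon F_X$ for some $\epsilon\in\Aut X$.

The lattice $\Lambda$ determines a flag in $T/\ell T$, formed by the images of the lattices $T\cap\ell^{-i}\Lambda$. Both $F_X$ and $\epsilon F_X$ preserve this flag and act on its $i$-th step by $c_i$. So $\epsilon$ is unipotent modulo $\ell$. Its order is prime to $\ell$, so it acts trivially on $T$, and hence $\epsilon=1$.

Thus $\phi$ intertwines $F_X$ and $F_Y$. Since $K=\{f\in K\bar\F_q:F_X^*f=f^q\}$, and similarly for $L$, the map $\phi^*$ sends $L$ onto $K$.
\end{proof}

\end{document}
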